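\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\a{\alpha}
\def\b{\beta}
\def\e{\varepsilon}
\def\d{\delta}
\def\g{\gamma}
\def\k{\kappa}
\def\l{\lambda}
\def\L{\Lambda}
\def\r{\rho}
\def\s{\sigma}
\def\t{\tau}
\def\w{\omega}
\def\W{\Omega}
\def\sm{\setminus}

\title[Regularity for non local parabolic equations by comparison]{Regularity for solutions of non local parabolic equations by direct comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the interior $C^{1,\a}$ estimate of Chang Lara and D\'avila for non local parabolic equations that are close to a translation invariant one. A single application of the maximum principle replaces boundary regularity, compactness of operators and blow up. The constants are uniform as the order tends to two, and the data need no regularity in time. Two points of the original statement, on the time derivative and on non homogeneous operators, are false as printed. We give counterexamples and prove corrected versions.
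\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the interior regularity of viscosity solutions of
\begin{align*}
u_t-Iu=f \quad\text{in } B_1\times(-1,0],
\end{align*}
where $I$ is a uniformly elliptic operator of order $\s\in(1,2)$. The model is the Isaacs operator
\begin{align}\label{isaacs}
Iu(x,t)=\inf_k\sup_l\,(2-\s)\int_{\R^n}\frac{u(x+h,t)+u(x-h,t)-2u(x,t)}{|h|^{n+\s}}\,a_{kl}(x,t,h)\,dh .
\end{align}

H. Chang Lara and G. D\'avila proved H\"older estimates for these equations in \cite{CD1}. The main theorem of their sequel \cite{CD2} gives $C^{1,\a}$ estimates when $I$ is close, at every scale, to a translation invariant operator that has such estimates. It is the parabolic counterpart of a theorem of L. Caffarelli and L. Silvestre \cite{CS2}, which in turn adapts the perturbation method of \cite{C}. Y.-C. Kim and K.-A. Lee obtained a similar result in \cite{KL}, and D. Kriventsov treated elliptic equations with rough kernels in \cite{K}.

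These proofs rest on an approximation lemma that is obtained by contradiction. It needs a uniform modulus of continuity up to the boundary, a weak compactness theorem for non local operators, and a stability theorem. The blow up method of J. Serra \cite{S} (see also \cite[Chapter 3]{FR}) avoids the boundary. It keeps compactness and stability, and adds a Liouville theorem.

We use none of these tools. We compare the solution $u$ with a solution $v$ of the translation invariant equation by doubling the variables. At the maximum point the increments of $u$ lie below those of $v$, and an explicit function with a two sided quadratic bound fits between them. Testing both equations with this function bounds $u-v$ by the distance between the operators. Only the interior modulus of continuity of $u$ enters, because $u$ solves its equation in a larger cylinder than $v$. The proof of our main result (Theorem \ref{main}) quotes two facts, both from \cite{CD1} and both also used in \cite{CD2}: the interior H\"older estimate and the existence of $v$.

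The ingredients have precedents. Doubling of variables \cite{CIL} is the usual route to continuous dependence estimates; see \cite{JK} for integro-differential equations and \cite{T} for uniformly elliptic second order ones. Two sided contact drives the comparison principle in \cite{CS1}, where it comes from inf and sup convolutions. Our intermediate function is a one point version of Ilmanen's insertion lemma \cite{Il}. Cutting off tails, and iterating under a growth condition, are taken from \cite{CS2,CD2,K}. Our contribution is to combine these so that the limiting arguments disappear.

Two points in the statement of \cite{CD2} have to be corrected; we refer throughout to its arXiv version of December 2012. First, it asserts that $u_t$ is H\"older continuous, which is false under its hypotheses. We prove that $u$ is $C^{(1+\a)/\s}$ in time in general, and that $u_t$ is H\"older continuous for a single time independent equation with a comparison property. Second, if the operators are not positively homogeneous, their closeness must also be assumed after rescaling the amplitude, as it is used in the proof in \cite{CD2}. This makes no difference for \eqref{isaacs}.

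Section \ref{prelim} fixes the definitions and records the two quoted results. Section \ref{stab} contains the comparison argument. In Section \ref{est} we prove the main theorem, and then give an application and the counterexample for non homogeneous operators. Section \ref{time}, which is not needed for the main theorem, deals with the time derivative.

\section{Preliminaries}\label{prelim}

We fix $1<\s_0<\s<2$ and $\L\geq1$. We write $Q_r=B_r\times(-r,0]$, $\w(h)=(1+|h|^{n+\s_0})^{-1}$, $D$ for the spatial gradient, and
\begin{align*}
[u]_{\a;Q}=\sup_{(x,t)\neq(y,s)\in Q}\frac{|u(x,t)-u(y,s)|}{(|x-y|+|t-s|^{1/\s})^\a}.
\end{align*}

\subsection{Operators}

Let $\d\phi(x;h)=\phi(x+h)+\phi(x-h)-2\phi(x)$. The extremal operators of the class $\cL_0$ are
\begin{align*}
\cM^+\phi(x)=(2-\s)\int_{\R^n}\frac{\L\,\d^+\phi(x;h)-\L^{-1}\d^-\phi(x;h)}{|h|^{n+\s}}\,dh,\qquad \cM^-\phi=-\cM^+(-\phi).
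\end{align*}
We say that $\phi\in C^{1,1}(x)$ if $\phi(x+h)=\phi(x)+p\cdot h+O(|h|^2)$ for some $p\in\R^n$. An operator $I$ assigns a number $I\phi(x,t)$ to each point $(x,t)$ of its domain and each $\phi\in C^{1,1}(x)\cap L^1(\w)$. It is \emph{elliptic} if
\begin{align*}
\cM^-(\phi-\psi)(x)\leq I\phi(x,t)-I\psi(x,t)\leq\cM^+(\phi-\psi)(x).
\end{align*}
In that case, adding an affine function to $\phi$ does not change $I\phi$. It is \emph{translation invariant} if $I\phi(x,t)$ depends only on the function $\phi(x+\cdot)$.

The norm $\|I\|$ is the supremum of $|I\phi(x,t)|/(1+M)$ over the points $(x,t)$ of the domain and the pairs $\phi,M$ such that, for some $p\in\R^n$ and all $h\in\R^n$,
\begin{align}\label{norm}
|\phi(x+h)|\leq M,\qquad |\phi(x+h)-\phi(x)-p\cdot h|\leq M|h|^2 .
\end{align}
This variant is mentioned in \cite{CS2}. It is at most a dimensional constant times the norm of \cite{CD2}, which has $\|\phi\|_{L^1(\w)}\leq M$ in place of the first condition.

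\subsection{Scaling}

For $r,\mu>0$ let
\begin{align*}
I_{r,\mu}\phi(x,t)=\mu^{-1}r^\s I[\mu\phi(\cdot/r)](rx,r^\s t).
\end{align*}
If $u_t-Iu\leq f$, then $w(x,t)=\mu^{-1}u(rx,r^\s t)$ satisfies $w_t-I_{r,\mu}w\leq\mu^{-1}r^\s f(rx,r^\s t)$. Rescaling preserves ellipticity and translation invariance, and leaves $\cM^\pm$ unchanged. If $I$ is positively homogeneous, then $I_{r,\mu}$ does not depend on $\mu$.

\subsection{Viscosity solutions}

Sub and supersolutions are continuous in the domain of the equation, and $t\mapsto u(\cdot,t)\in L^1(\w)$ is continuous from the left. The inequality $u_t-Iu\leq f$ has the following meaning. Let $q$ be a polynomial, quadratic in space plus linear in time, that touches $u$ strictly from above at $(x,t)$ in $B_r(x)\times(t-\t,t]$. Let $\phi$ equal $q(\cdot,t)$ in $B_r(x)$ and $u(\cdot,t)$ elsewhere. Then $q_t-I\phi(x,t)\leq f(x,t)$. Supersolutions are defined symmetrically.

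The next lemma is standard (compare \cite{CS1}). It has an obvious analogue for supersolutions.

\begin{lemma}\label{touch}
Let $I$ be elliptic and $u_t-Iu\leq f$. Suppose that $P$ is smooth and that $u-P$ has a local maximum at $(x,t)$ among points with time at most $t$. Suppose that $\psi\in C^{1,1}(x)\cap L^1(\w)$ and that $u(\cdot,t)-\psi$ has a global maximum at $x$. Then $P_t(x,t)-I\psi(x,t)\leq f(x,t)$.
\end{lemma}

\begin{proof}
For $\e>0$ and $M$ large, the polynomial
\begin{align*}
q(y,s)=u(x,t)+DP(x,t)\cdot(y-x)+M|y-x|^2+(P_t(x,t)-\e)(s-t)
\end{align*}
touches $u$ strictly from above in $B_r(x)\times(t-r,t]$ for all small $r$. Let $\phi$ be the associated function. Then $\d(\phi-\psi)(x;h)$ is at most $0$ for $|h|\geq r$, and at most $M'|h|^2$ for $|h|<r$, with $M'$ independent of $r$. Hence $I\phi(x,t)\leq I\psi(x,t)+O(r^{2-\s})$. Let $r\to0$ and then $\e\to0$.
\end{proof}

\subsection{Previous results}

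Both statements come from \cite{CD1}, Sections 5 and 2 respectively.

\begin{theorem}[H\"older estimate]\label{holder}
There are $\g\in(0,1)$ and $C$, depending only on $n,\L,\s_0$, with the following property. If $u$ is continuous in $\overline{Q_1}$ and satisfies $u_t-\cM^+u\leq C_0$ and $u_t-\cM^-u\geq-C_0$ in $Q_1$, then
\begin{align*}
[u]_{\g;Q_{1/2}}\leq C\Big(\sup_{Q_1}|u|+\sup_{-1<t\leq0}\|u(\cdot,t)\|_{L^1(\w)}+C_0\Big).
\end{align*}
\end{theorem}

\begin{theorem}[Existence]\label{exist}
Let $J$ be elliptic and translation invariant, and let $g$ be bounded and continuous. There is $v\in C(\R^n\times[-1,0])$ with $v_t-Jv=0$ in $Q_1$ and $v=g$ outside $Q_1$.
\end{theorem}

\section{Stability}\label{stab}

The following lemma takes the place of all the compactness arguments.

\begin{lemma}[Stability by comparison]\label{approx}
Let $J,J^{(1)},J^{(2)}$ be elliptic in $Q_2$, with $J$ translation invariant and $\|J^{(j)}-J\|\leq\eta$ for $j=1,2$. Let $\e>0$, and let $u\in C(\R^n\times[-2,0])$ and $v\in C(\R^n\times[-1,0])$ have compact support and satisfy
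\begin{alignat*}{2}
u_t-J^{(1)}u\leq\e,\quad u_t-J^{(2)}u&\geq-\e\quad&&\text{in } Q_2,\\
v_t-Jv&=0&&\text{in } Q_1,\\
|u-v|&\leq\e&&\text{in } (\R^n\times[-1,0])\sm Q_1 .
\end{alignat*}
Let $K>2\sup|u|$ be such that, for all points of $\R^n\times[-2,0]$,
\begin{align}\label{modulus}
|u(x,t)-u(y,s)|\leq\e+K|x-y|^2+K(t-s)^2 .
\end{align}
Then $|u-v|\leq3\e+\eta(1+K)$ in $\R^n\times[-1,0]$.
\end{lemma}

\begin{proof}
By symmetry it suffices to bound $u-v$ from above. Fix $\k>\e+\eta(1+K)$. For $x,y\in\R^n$, $t\in[-2,0]$ and $s\in[-1,0]$ let
\begin{align*}
\Phi(x,t,y,s)=u(x,t)-v(y,s)-K|x-y|^2-K(t-s)^2-\k(1+s).
\end{align*}
We claim that $\Phi\leq2\e$. On the diagonal this gives $u-v\leq2\e+\k$, which proves the lemma.

Suppose the claim fails. The set $\{\Phi\geq2\e\}$ is compact, so $\Phi$ attains a maximum larger than $2\e$ at some $(x,t,y,s)$. Then $(y,s)\in Q_1$, since otherwise $v(y,s)\geq u(y,s)-\e$ and \eqref{modulus} gives $\Phi\leq2\e$. From $\Phi(x,t,y,s)\geq\Phi(y,s,y,s)$ we get
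\begin{align*}
K|x-y|^2+K(t-s)^2\leq2\sup|u|<K,
\end{align*}
so $(x,t)\in Q_2$.

Put $p=2K(x-y)$ and
\begin{align*}
a(h)=u(x+h,t)-u(x,t),\qquad b(h)=v(y+h,s)-v(y,s).
\end{align*}
Move both $x$ and $y$ by $h$, then only $x$, then only $y$. Maximality gives
\begin{align*}
a(h)\leq b(h),\qquad a(h)\leq p\cdot h+K|h|^2,\qquad b(h)\geq p\cdot h-K|h|^2 .
\end{align*}
Therefore the function
\begin{align}\label{psi}
\psi(h)=\max\{a(h),\;p\cdot h-K|h|^2\}
\end{align}
satisfies $a\leq\psi\leq b$ and $|\psi(h)-p\cdot h|\leq K|h|^2$. Also $|\psi|\leq K$, because $|a|\leq K$ and $p\cdot h-K|h|^2\leq K|x-y|^2\leq K$. So $\psi(\cdot-x)$ satisfies \eqref{norm} with $M=K$.

Apply Lemma \ref{touch} to $u$ at $(x,t)$ and to $v$ at $(y,s)$, taking $P$ from the penalty terms of $\Phi$:
\begin{align*}
2K(t-s)-J^{(1)}[\psi(\cdot-x)](x,t)&\leq\e,\\
2K(t-s)-\k-J[\psi(\cdot-y)](y,s)&\geq0 .
\end{align*}
Subtracting, and using that $J$ is translation invariant, we obtain
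\begin{align*}
\k\leq\e+(J^{(1)}-J)[\psi(\cdot-x)](x,t)\leq\e+\eta(1+K).
\end{align*}
This contradicts the choice of $\k$.
\end{proof}

\section{$C^{1,\a}$ Estimates}\label{est}

Let $I^{(0)}$ be elliptic and translation invariant, normalized by $I^{(0)}0=0$. We assume that it has interior $C^{1,\bar\a}$ estimates at every scale for smooth data. This means that there are $\bar\a\in(0,1]$ and $C_*$ such that
\begin{align}\label{H1}
[Dv]_{\bar\a;Q_{1/4}}\leq C_*\Big(\sup_{Q_1}|v|+\sup_{-1<t\leq0}\|v(\cdot,t)\|_{L^1(\w)}\Big)
\end{align}
whenever $v$ is given by Theorem \ref{exist} with $g\in C_c^\infty(\R^{n+1})$ and $J=I^{(0)}_{r,\mu}$, where $0<r<1$ and $\mu>0$. This is the spatial part of the hypothesis of \cite{CD2}, where the uniformity in $r$ and $\mu$ is expressed by placing $I^{(0)}$ in a scale invariant class.

\begin{theorem}\label{main}
Let $I^{(0)}$ be as above and $0<\a<\min(\bar\a,\s_0-1)$. There are $\eta>0$ and $C$, depending only on $n,\L,\s_0,\a,\bar\a,C_*$, such that the following holds. Let $I^{(1)},I^{(2)}$ be elliptic in $Q_1$, and suppose that for some $A\geq0$
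\begin{align}\label{H2}
\big\|I^{(j)}_{r,\mu}-I^{(0)}_{r,\mu}\big\|\leq\eta\qquad\text{for } j=1,2,\quad 0<r<1,\quad \mu>Ar^{1+\a}.
\end{align}
Let $u$, $f_1$, $f_2$ be bounded, with
\begin{align*}
u_t-I^{(1)}u\leq f_1,\qquad u_t-I^{(2)}u\geq f_2\qquad\text{in } Q_1,
\end{align*}
and set $N=\sup_{\R^n\times(-1,0]}|u|+\sup|f_1|+\sup|f_2|+A$. Then
\begin{align*}
\sup_{Q_{1/2}}|Du|+[Du]_{\a;Q_{1/2}}\leq CN,
\end{align*}
and $|u(x,t)-u(x,s)|\leq CN|t-s|^{(1+\a)/\s}$ for $(x,t),(x,s)\in Q_{1/2}$.
\end{theorem}

\begin{remark}
The closeness hypothesis printed in \cite{CD2} is the bound in \eqref{H2} for $\mu=1$. For positively homogeneous operators it gives \eqref{H2} with $A=0$. For other operators it is not enough (Section \ref{amplitude}). The iteration in \cite{CD2} uses the bound for $\mu=r^{1+\a}$, which implies it for larger $\mu$ and so corresponds to $A=1$.

We do not need the further assumptions of \cite{CD2}: that $I^{(j)}$ is independent of $t$, that $u$ is Lipschitz in time outside $B_1$, and that $\cM^\pm u(\cdot,-1)$ is bounded.
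\end{remark}

The proof consists of two lemmas and an iteration. Let $\b$ be the midpoint of $\a$ and $\min(\bar\a,\s_0-1)$, and put
\begin{align*}
\r(x)=(1+|x|)^{1+\b}.
\end{align*}
Constants are called universal, and denoted by $C$, if they depend only on $n,\L,\s_0,\a,\bar\a,C_*$. Since $1+\b<\s_0$, both $\|\r\|_{L^1(\w)}$ and $(2-\s)\int\min(|h|^2,|h|^{1+\b})|h|^{-n-\s}dh$ are universally bounded.

The first lemma says that oscillation in space controls oscillation in time.

\begin{lemma}\label{osc}
Let $z$ be continuous in $\overline{B_1}\times[-3,0]$, with $z_t-\cM^+z\leq1$ and $z_t-\cM^-z\geq-1$ in $B_1\times(-3,0]$. If $|z(x,t)-z(0,t)|\leq\r(x)$ in $\R^n\times[-3,0]$, then $|z-z(0,0)|\leq C\r$ there.
\end{lemma}

\begin{proof}
Let $\k>0$. Since $\r(x)<5|x|^2$ for $|x|\geq1$, the function $z-5|x|^2-\k t$ attains its maximum over $\R^n\times[-3,0]$ at a point $(x,t)$ with $|x|<1$.

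Suppose $t>-3$. Let $\psi$ equal $z(x,t)+5|\cdot|^2-5|x|^2$ in $B_1(x)$ and $z(\cdot,t)$ elsewhere. Then $|\d\psi(x;h)|\leq C\min(|h|^2,|h|^{1+\b})$, and Lemma \ref{touch} gives $\k\leq1+\cM^+\psi(x)\leq C$.

So for a large universal $\k$ we have $t=-3$. Hence, for all $s\in[-3,0]$,
\begin{align*}
z(0,s)\leq z(x,-3)+3\k\leq z(0,-3)+4+3\k .
\end{align*}
The same argument applies to $-z$.
\end{proof}

\begin{lemma}[Improvement of flatness]\label{flat}
There are universal $\l,\eta\in(0,1)$ and $R\geq4$ with the following property. Let $J=I^{(0)}_{r,\mu}$ with $r<1$, and let $J^{(1)},J^{(2)}$ be elliptic in $\W=B_{3R}\times(-3,0]$ with $\|J^{(j)}-J\|\leq\eta$. Let $w$ be continuous in $\overline\W$, with
\begin{align*}
w_t-J^{(1)}w\leq\eta,\quad w_t-J^{(2)}w\geq-\eta\quad\text{in }\W,\qquad |w|\leq\r\quad\text{in }\R^n\times[-3,0].
\end{align*}
Then there is an affine function $\ell(x)$, with universally bounded coefficients, such that
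\begin{align*}
|w(\l x,\l^\s t)-\ell(\l x)|\leq\l^{1+\a}\r(x)\quad\text{in }\R^n\times[-3,0].
\end{align*}
\end{lemma}

\begin{proof}
Let $\l\leq1/16$, to be fixed at the end, and put $\e=\l^{1+\b}$. No constant $C$ below depends on $\l$ or $R$. We take $\eta\leq\e/2$. Since $|J^{(j)}0|\leq\eta$, ellipticity gives
\begin{align}\label{pucci}
w_t-\cM^+w\leq1,\qquad w_t-\cM^-w\geq-1\qquad\text{in }\W .
\end{align}

\emph{Step 1: approximation.} Let $W=\chi w$, where $\chi(x)\in[0,1]$ is a standard cutoff, equal to $1$ in $B_R$ and supported in $B_{2R}$. In $Q_2$ the test functions for $w$ and $W$ differ by $(1-\chi)w$, and
\begin{align*}
|\cM^\pm((1-\chi)w)|\leq C\int_{|h|>R/2}|h|^{1+\b-n-\s}dh\leq CR^{1+\b-\s_0}.
\end{align*}
Choose $R$ so that this is at most $\e/2$. Then $W_t-J^{(1)}W\leq\e$ and $W_t-J^{(2)}W\geq-\e$ in $Q_2$.

By \eqref{pucci}, Theorem \ref{holder} applies to $w$ in $(x_0,t_0)+Q_1$ whenever $|x_0|\leq2R+1$ and $t_0\in[-2,0]$. So the $C^{\g/2}$ norm of $W$ in $\R^n\times[-2,0]$ is at most $CR^2$. Hence $W$ satisfies \eqref{modulus} for some $K>2\sup|W|$ that depends only on $\e$, $R$ and universal constants. Choose $\eta$ so that also $\eta(1+K)\leq\e$.

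Take $g\in C_c^\infty(\R^{n+1})$ with $|g-W|\leq\e$ in $\R^n\times[-1,0]$, and let $v$ be given by Theorem \ref{exist}. Lemma \ref{approx} yields $|W-v|\leq4\e$ in $\R^n\times[-1,0]$.

\emph{Step 2: decay.} In particular $|v|\leq5\r$. By \eqref{H1}, $[Dv]_{\bar\a;Q_{1/4}}\leq C$, and by interpolation $p=Dv(0,0)$ satisfies $|p|\leq C$. We claim that
\begin{align*}
|w(x,t)-w(0,t)-p\cdot x|\leq C(\l+|x|)^{1+\b}\qquad\text{for } x\in\R^n,\ t\in[-3\l^\s,0].
\end{align*}
For $|x|<1/4$ this holds for $v$, by the mean value theorem and $\b<\bar\a$, and there $|w-v|\leq4\l^{1+\b}$. For $|x|\geq1/4$ it follows from $|w|\leq\r$.

Thus $z(x,t)=\l^{-1-\b}\big(w(\l x,\l^\s t)-\l p\cdot x\big)$ satisfies $|z(x,t)-z(0,t)|\leq C\r(x)$ in $\R^n\times[-3,0]$. It also satisfies \eqref{pucci}, because $1+\b<\s$. Lemma \ref{osc}, applied to $z/C$, gives $|z-z(0,0)|\leq C_1\r$ with $C_1$ universal. With $\ell(x)=w(0,0)+p\cdot x$ this reads
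\begin{align*}
|w(\l x,\l^\s t)-\ell(\l x)|\leq C_1\l^{1+\b}\r(x).
\end{align*}
Fix $\l$ so that $C_1\l^{\b-\a}\leq1$. This determines $\e$, $R$, $K$ and $\eta$, in that order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\l,\eta,R$ from Lemma \ref{flat}, and assume $N>0$. Fix $(x_0,t_0)\in Q_{1/2}$ and set
\begin{align*}
r_k=\frac{\l^k}{8R},\qquad \mu_k=\frac N\eta\,\l^{k(1+\a)}.
\end{align*}
We construct affine functions $\ell_k(x)$ such that
\begin{align*}
w_k(x,t)=\mu_k^{-1}(u-\ell_k)(x_0+r_kx,\;t_0+r_k^\s t)
\end{align*}
satisfies $|w_k|\leq\r$ in $\R^n\times[-3,0]$. We start with $\ell_0=0$.

Suppose $\ell_k$ is given. Then $w_k$ satisfies the two inequalities in $\W$, for translates of $I^{(j)}_{r_k,\mu_k}$. The right hand sides are bounded by $r_k^\s N/\mu_k\leq\eta$, since $1+\a<\s$. The operators are within $\eta$ of $I^{(0)}_{r_k,\mu_k}$ by \eqref{H2}, since $\mu_k>Ar_k^{1+\a}$. So Lemma \ref{flat} provides an affine function $\ell$, and we can take
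\begin{align*}
\ell_{k+1}(x)=\ell_k(x)+\mu_k\,\ell\big((x-x_0)/r_k\big).
\end{align*}

Both $\mu_k$ and $\mu_k/r_k$ decay geometrically. Hence $\ell_k$ converges to an affine function $\ell_\infty$, and $|\ell_\infty-\ell_k|\leq C\mu_k(1+|x-x_0|/r_k)$. In particular $|D\ell_\infty|\leq CN$. For $-1<t\leq t_0$ and $d=|x-x_0|+|t-t_0|^{1/\s}$ it follows that
\begin{align}\label{taylor}
|u(x,t)-\ell_\infty(x)|\leq CNd^{1+\a}.
\end{align}
Indeed, use $|w_k|\leq\r$ if $r_{k+1}<d\leq r_k$, and use $|u|\leq N$ if $d>r_0$.

Therefore $\ell_\infty(x_0)=u(x_0,t_0)$ and $D\ell_\infty=Du(x_0,t_0)$. Taking $x=x_0$ in \eqref{taylor} gives the estimate in time. Finally, let $(x_1,t_1)\in Q_{1/2}$, with $t_1\leq t_0$, be at distance $d$ from $(x_0,t_0)$. The affine functions of the two points are both within $CNd^{1+\a}$ of $u(\cdot,t_1)$ in $B_d(x_1)$. So their slopes differ by at most $CNd^\a$.
\end{proof}

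\subsection{Applications}

The Cordes--Nirenberg estimates of \cite{CD2} follow, now with coefficients that may depend on time. Recall that $\cL_1$ consists of the operators in $\cL_0$ whose kernels have gradient bounded by $\L|h|^{-n-\s-1}$.

\begin{corollary}
Let $I$ be given by \eqref{isaacs} with $\L^{-1}\leq a_{kl}\leq\L$. Suppose that $|a_{kl}(x,t,h)-a^0_{kl}(h)|\leq\eta_0$, where the kernels $(2-\s)a^0_{kl}(h)|h|^{-n-\s}$ define operators in $\cL_1$. There are $\a,\eta_0>0$, depending only on $n,\L,\s_0$, such that bounded solutions of $u_t-Iu=f$ in $Q_1$, with $f$ bounded, satisfy the estimates of Theorem \ref{main} with $A=0$.
\end{corollary}

\begin{proof}
Let $I^{(0)}$ have coefficients $a^0_{kl}$. The class $\cL_1$ is scale invariant, so \eqref{H1} is the estimate for translation invariant equations in \cite{CD1}. Rescaling preserves the bound on $a_{kl}-a^0_{kl}$, so $\|I_{r,\mu}-I^{(0)}_{r,\mu}\|\leq C\eta_0$ for all $r$ and $\mu$.
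\end{proof}

\subsection{Counterexample for non homogeneous operators}\label{amplitude}

We show that \eqref{H2} cannot be replaced by its case $\mu=1$. Let $n=1$, let $I^{(0)}=L$ have kernel $(2-\s)|h|^{-1-\s}$, and let $V(x)=|x|^{1/2}\sin\log|x|$. Then $|\d V(x;h)|\leq C|h|^{1/2}$.

For $x\neq0$, $\d V(x;h)$ takes both signs as $h\to\infty$. So the functions $S^\pm(x)=\int\d^\pm V(x;h)|h|^{-1-\s}dh$ are positive and continuous away from $0$. Their ratio is invariant under $x\mapsto e^{2\pi}x$. Hence $S^\mp\leq(1+m)S^\pm$ for some constant $m$. For $\e\in(0,1)$ define
\begin{align*}
I^{(1)}\phi(x)=L\phi(x)+m(2-\s)\int\frac{\min\{\d^+\phi(x;h),\,\e|h|^{1/2}\}}{|h|^{1+\s}}\,dh,\qquad I^{(2)}\phi=-I^{(1)}(-\phi).
\end{align*}
These operators are elliptic with $\L=1+m$. Passing to $I^{(j)}_{r,1}$ replaces $\e$ by $\e r^{1/2}$. Splitting the integral at $|h|=\e^{1/2}$ then gives $\sup_{r<1}\|I^{(j)}_{r,1}-L\|\leq C\e^{1-\s/2}$, also in the norm of \cite{CD2}.

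For all small $c>0$ the minimum does not truncate $\d^\pm(cV)$, so $I^{(1)}(cV)\geq0\geq I^{(2)}(cV)$ away from $0$. At $0$ no polynomial touches $V$ from either side. Let $u=c(1+t)\chi V$, where $\chi$ is a cutoff equal to $1$ in $B_2$. Then $u$ satisfies the two inequalities of Theorem \ref{main} with bounded $f_1,f_2$. It is Lipschitz in time and vanishes at $t=-1$. However, it is not Lipschitz in $x$, no matter how small $\e$ is.

\section{Further regularity in time}\label{time}

\subsection{Counterexample for the time derivative}

The main theorem of \cite{CD2} also asserts a H\"older estimate for $u_t$. Let $L$ have kernel $(2-\s)|h|^{-n-\s}$, so that $L\cos x_1=-c\cos x_1$ with $c>0$. Take $a\in C^1([-1,0])$ with $c\leq a'\leq(1+\e)c$ and with $a'$ not H\"older continuous near $0$. Then
\begin{align*}
u(x,t)=e^{-a(t)}\cos x_1
\end{align*}
is bounded, smooth in $x$ and Lipschitz in $t$, and $u_t$ is not H\"older continuous in $Q_{1/2}$.

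This function satisfies the hypotheses of \cite{CD2} with $I^{(0)}=L$ in two ways. One can take $I^{(1)}=I^{(2)}=L$ and $f_1=f_2=(c-a')u$. One can also take $f_1=f_2=0$, with
\begin{align*}
I^{(1)}\phi=\max\{L\phi,(1+\e)L\phi\},\qquad I^{(2)}\phi=\min\{L\phi,(1+\e)L\phi\}.
\end{align*}
So the assertion fails if $f$ depends on time, and it fails if there are two operators.

\subsection{A single equation}

The argument for $u_t$ in \cite[Section 4]{CD2} concerns a single time independent equation, and gives the exponent $\g$ of Theorem \ref{holder}. It uses that $w(x,t)=u(x,t)-u(x,t-\t)$ satisfies, for each $\t\in(0,1)$,
\begin{align}\label{diff}
w_t-\cM^+w\leq0\leq w_t-\cM^-w\qquad\text{in } B_1\times(\t-1,0].
\end{align}
This property is stated without proof in \cite[Section 2]{CD1} for all continuous operators. We do not prove it in that generality; see \cite[Section 1.1]{CK} for the role of the comparison principle here. We keep it as a hypothesis, and Lemma \ref{difference} verifies it for translation invariant operators and for sufficiently H\"older coefficients.

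\begin{theorem}\label{ut}
Let $I$ be elliptic and independent of $t$, with $I0=0$. Let $u$ be bounded, continuous in $\overline{Q_1}$, and solve $u_t-Iu=f(x)$ in $Q_1$. Put $u_0=u(\cdot,-1)$. Suppose that $|f|\leq T$, $\cM^+u_0\leq T$ and $\cM^-u_0\geq-T$ in $B_1$, and that $|u(x,t)-u(x,s)|\leq T|t-s|$ for $x\notin B_1$. If \eqref{diff} holds, then $u_t$ exists in $Q_{1/2}$ and $[u_t]_{\g;Q_{1/2}}\leq C(n,\L,\s_0)\,T$.
\end{theorem}

\begin{lemma}\label{difference}
Let $I$ be elliptic and independent of $t$, and let $f(x)$ be continuous. Let $u_1$ be a bounded subsolution and $u_2$ a bounded supersolution of $u_t-Iu=f$. Assume one of the following.
\begin{enumerate}
\item[(a)] $I$ is translation invariant.
\item[(b)] $u_1$ and $u_2$ are $C^{1,\a}$ in $x$, locally uniformly in $(x,t)$, with $0<\a<\s-1$. Moreover, for some $\theta>\frac{\s-1-\a}{1-\a}$ and all admissible $\phi,x,y$,
\begin{align*}
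\big|I[\phi(\cdot-x)](x)-I[\phi(\cdot-y)](y)\big|\leq C|x-y|^\theta\int\frac{|\d\phi(0;h)|}{|h|^{n+\s}}\,dh .
\end{align*}
\end{enumerate}
Then $w=u_1-u_2$ satisfies $w_t-\cM^+w\leq0$.
\end{lemma}

In case (b), Theorem \ref{main} supplies the regularity. The condition on $I$ holds for \eqref{isaacs} when the $a_{kl}$ are uniformly $C^\theta$ in $x$. For comparison principles that exploit the regularity of solutions in this way, see \cite{MS}.

\begin{proof}[Proof of Lemma \ref{difference}]
Let a polynomial $P$ touch $w$ strictly from above at $(x_0,t_0)$. For small $r$, let $Q=\overline{B_{2r}(x_0)}\times[t_0-r,t_0]$, and let $(x,t,y,s)$ maximize
\begin{align*}
(u_1-P)(x,t)-u_2(y,s)-K|x-y|^2-K(t-s)^2
\end{align*}
over $Q\times Q$. As $K\to\infty$, both points tend to $(x_0,t_0)$.

Let $a$ and $b$ be the increments of $u_1-P$ and $u_2$, as in the proof of Lemma \ref{approx}. Define $\psi$ by \eqref{psi} for $|h|<r$ and by $\psi=b$ for $|h|\geq r$. Let $\psi_1(h)$ be $\psi(h)+P(x+h,t)-P(x,t)$ for $|h|<r$, and $u_1(x+h,t)-u_1(x,t)$ for $|h|\geq r$. Apply Lemma \ref{touch} to $u_1$ with $\psi_1(\cdot-x)$ and to $u_2$ with $\psi(\cdot-y)$. Subtracting,
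\begin{align*}
P_t\leq\cM^+(\psi_1-\psi)(0)+f(x)-f(y)+E,\qquad E=I[\psi(\cdot-x)](x)-I[\psi(\cdot-y)](y).
\end{align*}
By continuity in $L^1(\w)$, the first term on the right tends to $\cM^+\phi(x_0)$, where $\phi$ equals $P(\cdot,t_0)$ in $B_r(x_0)$ and $w(\cdot,t_0)$ elsewhere. Enlarging $r$ only increases this number. So it remains to show that $E\to0$.

In case (a), $E=0$. In case (b), comparing the maximum with the value at $(x,t,x,s)$ gives $|x-y|\leq C/K$, since $u_2$ is Lipschitz in space. From $a\leq\psi\leq b$ in $B_r$ we get $|\d\psi(0;h)|\leq C\min(K|h|^2,|h|^{1+\a})$ for all $h$. Hence $|E|\leq CK^{-\theta+(\s-1-\a)/(1-\a)}\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ut}]
We follow \cite{CD2}. A function with $w_t-\cM^+w\leq0$ in a cylinder does not exceed the supremum of its initial and exterior values. This follows from Lemma \ref{touch} with $\psi=0$ and $P=\k t$, for small $\k>0$.

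By Lemma \ref{difference}(a) with $I=\cM^+$, this applies to $u-u_0-2T(1+t)$. Arguing also from below, we get $|u-u_0|\leq2T(1+t)$. So the function $w$ in \eqref{diff} satisfies $|w|\leq2T\t$ at $t=\t-1$ and outside $B_1$, and therefore everywhere. For $\t<1/4$, Theorem \ref{holder} and a covering give $[w/\t]_{\g;Q_{1/2}}\leq CT$. Letting $\t\to0$ finishes the proof.
\end{proof}

\end{document}
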